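\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\Qcoh}{\operatorname{\mathsf{Qcoh}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

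\title{Closed subspaces of non-separated schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed subspace of the category of quasi-coherent sheaves on a
quasi-compact, quasi-separated scheme need not be a closed subscheme. We show
that it is one up to nilpotents on every quasi-compact or finite dimensional
scheme, with an exponent that is optimal in each dimension. We also find the
weakest hypothesis on local rings under which the two notions agree, and decide
when they agree on a quasi-separated union of two affine schemes and on a
variety over an arbitrary algebra.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares the closed subschemes of a scheme $X$ with their
counterparts in non-commutative geometry. A closed subspace of $X$ is a full
subcategory of $\Qcoh X$ that is closed under subquotients and products. Each
closed subscheme provides one. We call $X$ \emph{standard} if there are no
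others.

Rosenberg proved that affine schemes are standard
\cite[Proposition III.6.4.1]{Ros1}, and Smith proved it for noetherian schemes
with an ample line bundle \cite[Theorem 4.1]{Sm}. Smith's theorem has since
been extended in two directions: by Kanda to locally noetherian schemes
\cite[Theorem 1.3]{Ka}, and by Gabber to separated schemes
\cite[Proposition 3.18]{Br1}. Brandenburg \cite[Section 3]{Br1} records that
Rosenberg asserted the result, without proof, for all quasi-separated schemes
\cite[A1.2.6]{Ros2}. That assertion would contain both extensions.

It is false. Example \ref{eg.basic} is a one-dimensional counterexample. There
are also counterexamples that are smooth over their base: the affine line with
doubled origin over a ring $R$ is standard if and only if every local ring of
$R$ is noetherian (Proposition \ref{prop.line}). Our aim is to find out what is
true instead.

Theorem \ref{thm.nilp} shows that the assertion is correct up to nilpotents,
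even without quasi-separatedness. A closed subspace $W$ has an associated
closed subscheme $Z$, whose structure sheaf is the largest quotient of $\cO_X$
belonging to $W$. If $X$ is a union of $n$ separated open subschemes, or if
$\dim X<n$, then
$$
Z\subset W^n\qquad\text{and}\qquad W\subset Z^n,
$$
where the powers are Gabriel products. The case $n=1$ contains Gabber's
theorem. In every dimension the exponent $\dim X+1$ is the best possible for
each of the two inclusions.

In Section \ref{sect.local} we give a criterion for $W$ to equal $Z$ that is
checked one point at a time (Theorem \ref{thm.local}). It asks for a weak form
of Krull's intersection theorem in $\cO_{X,x}$, and only for an ideal that cuts
away the failure of separatedness. Gabber's theorem is obtained from the zero
ideal, and Kanda's from the maximal ideal. In particular, every scheme whose
local rings are noetherian is standard. For quasi-compact, quasi-separated
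schemes the resulting hypothesis on local rings is the weakest possible, in the
sense of Proposition \ref{prop.optimal}.

The last two sections contain necessary and sufficient conditions. Theorem
\ref{thm.two} treats a quasi-separated scheme $X=\Spec A\cup\Spec B$. When the
overlap is affine, with coordinate ring $C$, separatedness means that $C/AB=0$.
We show that $X$ is standard exactly when $C/AB$ has no non-zero linear map to
a cyclic $A$-module or to a cyclic $B$-module. Theorem \ref{thm.base} treats
base change. If $X$ is quasi-compact and quasi-separated over a field $k$, and
$R$ is any $k$-algebra having a non-noetherian local ring, then $X_R$ is
standard if and only if $X$ is separated. So for a variety over an algebra,
separatedness and noetherian local rings are the only reasons for Smith's
theorem to hold. We do not have a condition as explicit as that of Theorem
\ref{thm.two} for a general scheme with three or more affine charts.

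Our positive results start from the idea in Gabber's proof, which is to compare
a sheaf and a free sheaf by mapping copies of each onto the same direct image
\cite[Lemma 3.17]{Br1}. It is recalled in Lemma \ref{lem.gabber}. On a
non-separated scheme these maps are not surjective, and our work consists in
controlling their cokernels. For closed subspaces of non-commutative spaces,
which we do not consider, see \cite{Sm}, \cite{Rog1} and \cite{Rog2}.

\section{Preliminaries}

Rings are commutative. Unadorned products of schemes are taken over $\ZZ$. For
every scheme $X$ the category $\Qcoh X$ is a Grothendieck category, by a
theorem of Gabber \cite[Tag 077P]{SP}. Its kernels, cokernels and direct sums
are those of $\cO_X$-modules. We call its objects $X$-modules, and use the same
letter for a module over a ring and the associated sheaf.

\begin{definition}[{cf.\ \cite[Definition 2.4]{Sm}}]
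A {\sf closed subspace} $W$ of $X$ is a full subcategory $\Mod W$ of $\Qcoh X$
that is closed under subquotients and products.
\end{definition}

Direct sums embed in products, so $\Mod W$ is also closed under direct sums.
The definition is equivalent to Smith's, which asks for closure under
subquotients and for both adjoints to the inclusion. A closed subscheme $Z$ is
identified with the closed subspace $\Mod Z=\Qcoh Z$. A closed subspace of $Z$
is a closed subspace of $X$, so closed subschemes of standard schemes are
standard.

Given $W$, every $X$-module $M$ has a smallest submodule $K(M)$ such that
$M/K(M)\in\Mod W$. This defines a subfunctor $K$ of the identity, which we call
the {\sf radical} of $W$. It is the functor $K$ of \cite[Section 3]{Rog1}.

\begin{lemma}\label{lem.radical}
\leavevmode
\begin{enumerate}
\item If $K$ is the radical of a closed subspace and the maps $u_i:M_i\to M$
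are jointly epic, then $K(M)=\sum_i u_i(K(M_i))$.
\item Let $F:\Qcoh X\to\Qcoh X$ be a functor that preserves epimorphisms, and
let $\eta:F\to\operatorname{id}$ be a natural transformation. The modules $M$
with $\eta_M=0$ form a closed subspace, whose radical is
$M\mapsto\operatorname{im}\eta_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum lies in $K(M)$ by functoriality. The quotient of $M$ by the sum is
a quotient of $\bigoplus M_i/K(M_i)$, so it belongs to $\Mod W$.

(2) The rule $K(M)=\operatorname{im}\eta_M$ is a subfunctor of the identity
that preserves epimorphisms. Hence the modules on which it vanishes are closed
under submodules and quotients. They are closed under products because
$K(\prod M_i)$ projects into each $K(M_i)$. Finally $K(M/K(M))=0$, and a map
from $M$ to a module killed by $K$ vanishes on $K(M)$.
\end{proof}

We mostly use (2) as follows. Let $V\subset X$ be an affine open subscheme and
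let $\theta_M:M(V)\to\Gamma(X,M)$ be a natural additive map. Taking
$F(M)=\cO_X\otimes_\ZZ M(V)$ shows that the modules with $\theta_M=0$ form a
closed subspace. We call it the {\sf zero locus} of $\theta$. Its radical sends
$M$ to the submodule generated by the values of $\theta_M$.

\begin{definition}
The closed subscheme {\sf associated} to a closed subspace $W$ with radical $K$
is the subscheme $Z$ cut out by $\cI=K(\cO_X)$.
\end{definition}

This is the subscheme used by Smith and by Gabber. The subspace $W$ is a closed
subscheme if and only if $W=Z$, that is, if and only if $K(M)=\cI M$ for all
$M$.

The {\sf Gabriel power} $W^n$ consists of the modules having a filtration with
$n$ slices, each in $\Mod W$. These are the modules with $K^n(M)=0$. In
particular $Z^n$ is the closed subscheme cut out by $\cI^n$.

\medskip

Whenever a point $x\in X$ is under discussion we put $A=\cO_{X,x}$ and factor
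the canonical map $j:\Spec A\to X$ through its graph:
$$
\Spec A\xrightarrow{\ \iota\ }\Spec A\times X\xrightarrow{\ q\ }X .
$$
The map $q$ is affine. Every neighborhood of $x$ contains the image of $j$, so
$(j_*L)_x=L$ for each $A$-module $L$. If $M$ is an $X$-module, an $A$-linear
map $\pi:M_x\to L$ induces a map $q^*M\to\iota_*L$, and hence a map
$A\otimes_\ZZ M=q_*q^*M\to j_*L$. We denote the image of the latter by $M^\pi$.

\begin{lemma}\label{lem.gabber}
Let $\pi:M_x\to L$ be surjective.
\begin{enumerate}
\item If $S$ is a separated open neighborhood of $x$, then $q^*M\to\iota_*L$ is
an epimorphism of quasi-coherent sheaves over $\Spec A\times S$. Hence
$j_*L$ is quasi-coherent on $S$, and equals $M^\pi$ there.
\item If $j_*L$ is quasi-coherent and $K$ is the radical of a closed subspace,
then $K(M^\pi)_x=\pi(K(M)_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\iota:\Spec A\to\Spec A\times S$ is a closed immersion,
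$\iota^*q^*M=M_x$, and $q$ is affine.

(2) The maps $M\to M^\pi$ induced by $a\pi$, $a\in A$, are jointly epic. Apply
Lemma \ref{lem.radical}(1) and take stalks at $x$.
\end{proof}

\section{Closed subspaces up to nilpotents}

This section shows that a closed subspace and its associated subscheme each lie
in an infinitesimal neighborhood of the other, and that nothing better is true.

\begin{theorem}\label{thm.nilp}
Let $X$ be a scheme that is a union of $n$ separated open subschemes, or that
has dimension less than $n$. If $W$ is a closed subspace of $X$ with associated
closed subscheme $Z$, then $Z\subset W^n$ and $W\subset Z^n$.
\end{theorem}

\begin{proof}
Cover $X$ by separated open subschemes $S_i$, using $n$ of them in the first
case. Put $\sigma(x)=\{i\mid x\in S_i\}$. If $x$ is a specialization of $x'$,
then $\sigma(x)\subset\sigma(x')$. Let $h(x)$ be the largest $h$ for which
there is a chain of specializations
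$x_0\leadsto x_1\leadsto\cdots\leadsto x_h=x$ along which $\sigma$ strictly
decreases. Under either hypothesis $h(x)<n$ for all $x$.

Let $W_0$ and $W_1$ be closed subspaces whose radicals satisfy
$K_0(\cO_X)=K_1(\cO_X)=\cI$. We prove that $W_0\subset W_1^n$, which gives both
assertions. Let $M\in\Mod W_0$ and put $M_d=K_1^d(M)$. This is a submodule of
$M$, so $K_0(M_d)=0$. We show by induction on $d$ that
$$
(M_d)_x=0\quad\text{whenever } h(x)<d.
$$
The case $d=0$ is vacuous, and the case $d=n$ is what we want.

Assume the statement for $d$. Since $M_{d+1}\subset M_d$, we need only consider
a point $x$ with $h(x)=d$. Put $L=(M_d)_x$. If $i\notin\sigma(x)$ and
$x'\in S_i$ specializes to $x$, then $h(x')<d$, so the localization of $L$ at
$x'$ is zero. Thus $j_*L$ vanishes on $S_i$ for $i\notin\sigma(x)$. Lemma
\ref{lem.gabber}(1) applies to the remaining $S_i$. Therefore $j_*L$ is
quasi-coherent, and $N^\pi=j_*L$ for every $X$-module $N$ and every surjection
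$\pi:N_x\to L$. Now use Lemma \ref{lem.gabber}(2), first with $N=M_d$ and then
with $N$ free. For $e=0,1$ it gives
$$
K_e(M_d)_x=K_e(j_*L)_x=\cI_xL .
$$
Hence $(M_{d+1})_x=K_1(M_d)_x=K_0(M_d)_x=0$.
\end{proof}

\begin{corollary}
Let $X$ be a scheme that is quasi-compact or finite dimensional.
\begin{enumerate}
\item A closed subspace and its associated closed subscheme generate the same
localizing subcategory of $\Qcoh X$.
\item The closed subspaces that are closed under extensions are exactly the
closed subschemes cut out by idempotent ideals.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate. If $W=W^2$, then $Z\subset W^n=W$, so
$W\subset Z^n\subset W^n=W$. Thus $W$ is a closed subscheme. A closed subscheme
equals its Gabriel square if and only if its ideal is idempotent.
\end{proof}

\begin{example}\label{eg.basic}
There is a one-dimensional, quasi-compact, quasi-separated scheme $Y$ with a
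closed subspace $W$ such that neither of $W$ and $Z$ contains the other.

Let $k$ be a field, let $E=k[t,t^{-1}]/tk[t]$, and let $\varepsilon\in E$ be
the class of $1$. Let $A=k[t]\oplus E$ with $E^2=0$; this is a familiar ring in
which the Artin--Rees lemma fails. Glue two copies $U$ and $V$ of $\Spec A$
along $D(t)=\Spec k[t,t^{-1}]$ to obtain $Y$. For a $Y$-module $M$ consider
$$
M(V)\to M(U\cap V)=k[t,t^{-1}]\otimes_{k[t]}M(U)\to E\otimes_{k[t]}M(U)\to M(U),
$$
where the last map is multiplication. Each value of this composition is killed
by a power of $t$, so it extends by zero to a global section. We obtain a
natural map $\theta_M:M(V)\to\Gamma(Y,M)$. Let $W$ be its zero locus, and write
$H$ for the radical of $W$.

Define $Y$-modules $\cJ$ and $\cN$ by
$$
\cJ(U)=A,\quad \cJ(V)=tA,\qquad
\cN(U)=A/k\varepsilon,\quad \cN(V)=k[t,t^{-1}].
$$
The images of $\cO_Y(V)$, $\cJ(V)$ and $\cN(V)$ in $k[t,t^{-1}]$ are $k[t]$,
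$tk[t]$ and $k[t,t^{-1}]$. Hence
$$
H(\cO_Y)=k\varepsilon,\qquad H(\cJ)=0,\qquad H(\cN)=E/k\varepsilon\ne0,
$$
these being sheaves supported at the origin of $U$. So $\cJ$ is in $\Mod W$ but
not in $\Mod Z$, and $\cN$ is in $\Mod Z$ but not in $\Mod W$.
\end{example}

\begin{proposition}\label{prop.sharp}
For every $m\ge1$ there is a quasi-compact, quasi-separated scheme of dimension
$m$ with a closed subspace $W$ such that $Z\not\subset W^m$ and
$W\not\subset Z^m$.
\end{proposition}

\begin{proof}
Let $X$ be the product over $k$ of $m$ copies of the scheme $Y$ of Example
\ref{eg.basic}. Single out the $i$th factor by writing $X=Y\times_kY'$, with
projection $p:X\to Y'$. Let $M$ be an $X$-module. For an affine open
$T\subset Y'$, apply $\theta$ to the direct image on $Y$ of
$M|_{Y\times_kT}$. This gives a map $M(V\times_kT)\to M(Y\times_kT)$. By
naturality it is $\cO(T)$-linear and compatible with restriction in $T$. By
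adjunction we obtain a natural map
$$
\eta_i:F_i(M):=p^*p_*(M|_{V\times_kY'})\longrightarrow M .
$$
The functor $F_i$ preserves epimorphisms because $V\times_kY'\to Y'$ is affine.
If $M=M_1\boxtimes\cdots\boxtimes M_m$, the image of $\eta_i$ is obtained by
replacing $M_i$ with $H(M_i)$.

Let $W$ be the closed subspace that Lemma \ref{lem.radical}(2) attaches to
$\bigoplus F_i\to\operatorname{id}$. Its radical is
$K=\sum_i\operatorname{im}\eta_i$. The module $\cJ^{\boxtimes m}$ lies in
$\Mod W$ and agrees with $\cO_X$ on $U^m$. It is not killed by $\cI^m$, which
contains $\varepsilon\otimes\cdots\otimes\varepsilon$. So $W\not\subset Z^m$.
The module $\cN^{\boxtimes m}$ is killed by $\cI$, but
$K^m(\cN^{\boxtimes m})\supset H(\cN)^{\boxtimes m}\ne0$. So
$Z\not\subset W^m$.
\end{proof}

{\bf Remark.} On the disjoint union of these schemes no exponent works. Thus
Theorem \ref{thm.nilp} needs some finiteness hypothesis.

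\section{A local criterion}\label{sect.local}

We now look for conditions under which $W=Z$. The trouble in Example
\ref{eg.basic} is that the non-separated locus is cut out by $t$, while $A$ has
a non-zero ideal $E$ with $tE=E$. The next definition isolates these two
features.

\begin{definition}
An ideal $J\subset A=\cO_{X,x}$ is {\sf separating} if the morphism
$\Spec A/J\to X$ has closed graph, that is, if $\iota(V(J))$ is closed in
$\Spec A\times X$.

For an ideal $J$ in any ring $A$, and an $A$-module $N$, multiplication gives a
tower
$$
\cdots\to J\otimes_AJ\otimes_AN\to J\otimes_AN\to N .
$$
We write $\omega_J(N)$ for the image in $N$ of its inverse limit. A local ring
satisfies {\sf condition $(\omega)$} if $\omega_J(N)=0$ for every finitely
generated proper ideal $J$ and every finitely generated module $N$.
\end{definition}

{\bf Remarks. 1.} Clearly $\omega_J(N)\subset\bigcap_nJ^nN$. The inclusion can
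be strict (Example \ref{eg.krull}).

{\bf 2.} If $J=(f)$, then $\omega_J(N)$ is the largest submodule $D\subset N$
with $fD=D$. Indeed, the tower of such a $D$ has surjective maps, so
$D\subset\omega_J(N)$. Conversely, write an element of the inverse limit as
$\lambda_n=f^{\otimes n}\otimes z_n$. For $n\ge1$ we have
$J^{\otimes n}\cong A/\Ann f$, so $z_n-fz_{n+1}\in(\Ann f)N$. The elements
$y_n=fz_n$ therefore satisfy $y_1=\lambda_0$ and $y_n=fy_{n+1}$.

\begin{theorem}\label{thm.local}
A scheme $X$ is standard if the following hold at every point $x$:
\begin{enumerate}
\item $\Spec\cO_{X,x}\to X$ is quasi-compact (this is automatic if $X$ is
quasi-separated);
\item there is a separating ideal $J\subset\cO_{X,x}$ such that
$\omega_J(N)=0$ for every finitely generated $\cO_{X,x}$-module $N$.
\end{enumerate}
\end{theorem}

The proof needs one lemma. Fix a closed subspace with radical $K$, and a point
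$x$ at which $j$ is quasi-compact. Then $j$ and $\iota$ are quasi-compact and
separated, so $j_*$ and $\iota_*$ preserve quasi-coherence and directed unions.
For an $A$-module $L$ we put
$$
K_x(L)=K(j_*L)_x\subset L .
$$

\begin{lemma}\label{lem.key}
Let $J\subset A$ be separating, and let $\mu:J\otimes_AL\to L$ be the
multiplication. If $M$ is an $X$-module and $\pi:M_x\to L$ is surjective, then
$$
K_x(L)=\pi(K(M)_x)+\mu(K_x(J\otimes_AL)).
$$
\end{lemma}

\begin{proof}
Consider the map $q^*M\oplus\iota_*(J\otimes_AL)\to\iota_*L$, and let $U$ be an
affine neighborhood of $x$. The first component is epic over $\Spec A\times U$
by Lemma \ref{lem.gabber}(1). The second is an isomorphism over the complement
of $\iota(V(J))$, which is open by hypothesis. These two open sets cover
$\Spec A\times X$, so the map is epic. Applying $q_*$ shows that $M^\pi$ and the
image of $j_*(J\otimes_AL)$ generate $j_*L$. Now use Lemmas
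\ref{lem.radical}(1) and \ref{lem.gabber}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.local}]
We must show that $K(M)_x=\cI_xM_x$ for all $M$ and $x$. We first show that
\begin{equation}\label{eq.stalk}
\pi(K(M)_x)=K_x(N)
\end{equation}
whenever $\pi:M_x\to N$ is a surjection onto a finitely generated $A$-module.

Put $N_0=\pi(K(M)_x)$; it is contained in $K_x(N)$. Put
$L_n=J^{\otimes n}\otimes_AN$. The maps $m\mapsto u\otimes\pi(m)$, for
$u\in J^{\otimes n}$, give a surjection onto $L_n$ from the stalk of a direct
sum of copies of $M$. By Lemma \ref{lem.key},
$$
K_x(L_n)=\operatorname{im}(J^{\otimes n}\otimes_AN_0\to L_n)+\mu(K_x(L_{n+1})).
$$
Hence the images of the $K_x(L_n)$ in $J^{\otimes n}\otimes_A(N/N_0)$ form a
tower with surjective maps. Its bottom term is $K_x(N)/N_0$. Every element of
that term lifts to the inverse limit, so
$K_x(N)/N_0\subset\omega_J(N/N_0)=0$. This proves (\ref{eq.stalk}).

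Taking $M$ free in (\ref{eq.stalk}) gives $K_x(N)=\cI_xN$. Therefore
$K(M)_x=\cI_xM_x$ whenever $M_x$ is finitely generated. For arbitrary $M$, let
$N_\alpha$ run over the finitely generated submodules of $M_x$, and let
$M_\alpha$ be the preimage of $j_*N_\alpha$ under $M\to j_*M_x$. Then
$M=\bigcup M_\alpha$ and $(M_\alpha)_x=N_\alpha$. By Lemma
\ref{lem.radical}(1), $K(M)_x=\sum\cI_xN_\alpha=\cI_xM_x$.
\end{proof}

\begin{corollary}\label{cor.local}
A scheme $X$ is standard in each of the following cases:
\begin{enumerate}
\item $X$ is separated {\rm(Gabber)};
\item every local ring of $X$ is noetherian;
\item $X$ is quasi-compact and quasi-separated, and its local rings satisfy
$(\omega)$.
\end{enumerate}
\end{corollary}

\begin{proof}
An ideal $J$ is separating if $X$ is covered by open sets $S$, each of which
either is separated and contains $x$, or misses $j(V(J))$. Indeed,
$\iota(V(J))$ meets $\Spec A\times S$ in a closed set in the first case and in
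the empty set in the second.

(1) Take $J=0$.

(2) The map $j$ is quasi-compact because $\Spec A$ is noetherian. An affine
cover of $X$ shows that the maximal ideal $\fm$ of $A$ is separating, and
$\omega_\fm(N)=0$ by Krull's intersection theorem.

(3) Take a finite affine cover. For each member $S$ not containing $x$, write
$j^{-1}(S)$ as a finite union of sets $D(f)$; all these $f$ lie in $\fm$.
Together they generate a proper, finitely generated, separating ideal.
\end{proof}

Kanda's theorem on closed subspaces is a special case of (2). The next example
shows that (3) applies even where the intersection theorem fails.

\begin{example}\label{eg.krull}
There is a local ring satisfying $(\omega)$ in which $\bigcap_n\fm^n\ne0$.

Let $R$ be the ring of eventually constant sequences in $k[[t]]$, with
coordinate idempotents $e_1,e_2,\ldots$. Its local rings are localizations of
$k[[t]]$, and $t$ lies in its Jacobson radical. The subring $A=k[[t]]+tR$ is
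local, with maximal ideal $\fm=tR$, and $\fm^2\subset tA$.

Suppose that $N_1\subset N_2\subset A^s$ are submodules with $N_2=N_1+tN_2$.
Nakayama's lemma over the local rings of $R$ gives $RN_2=RN_1$. Hence
$tN_2\subset tRN_1\subset N_1$, and so $N_2=N_1$. By Remark 2,
$\omega_{(t)}$ vanishes on finitely generated modules over any quotient ring
$A/I$. For a proper ideal $J$ of $A/I$, the multiplication maps
$J^{\otimes2n}\to(t)^{\otimes n}$ show that $\omega_J\subset\omega_{(t)}$. Thus
every non-zero $A/I$ satisfies $(\omega)$.

Let $I$ be generated by the elements $t^ne_n-te_1$, $n\ge2$. The class of
$te_1$ lies in every power of the maximal ideal of $A/I$. It is not zero,
because the $A$-linear map $\bigoplus_{n\ge1}t^nk[[t]]e_n\to A/\fm$ sending
each $t^ne_n$ to $1$ kills $I$.
\end{example}

\section{Unions of two affine schemes}

Throughout this section $X=U\cup V$, where $U=\Spec A$ and $V=\Spec B$ are open
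and $\Omega=U\cap V$ is quasi-compact. We show that maps like the one in
Example \ref{eg.basic} are the only obstruction to being standard. For an
$A$-module $L$ we write $L(\Omega)$ for the sections over $\Omega$ of the
associated sheaf.

\begin{definition}
A {\sf residue} on $U$ consists of an ideal $I\subset A$ and a natural additive
map $\rho_L:L(\Omega)\to L$, defined for $A/I$-modules $L$, such that
$\rho_{A/I}$ vanishes on the image of $B$. Residues on $V$ are defined by
interchanging $A$ and $B$.
\end{definition}

By naturality $\rho_L$ is $A$-linear, and it vanishes on the image of $L$
because $\rho_{A/I}(1)=0$. If $\Omega=\Spec C$ is affine, then
$L(\Omega)=C\otimes_AL$. In that case a residue on $U$ is the same thing as an
$A$-linear map $C/AB\to A/I$, where $AB$ is the subring generated by the images
of $A$ and $B$.

\begin{theorem}\label{thm.two}
The scheme $X$ is standard if and only if every residue on $U$ or on $V$ is
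zero. In particular, if $\Omega=\Spec C$, then $X$ is standard if and only if
$$
\Hom_A(C/AB,A/I)=0\qquad\text{and}\qquad\Hom_B(C/AB,B/I')=0
$$
for all ideals $I\subset A$ and $I'\subset B$.
\end{theorem}

Choose $J=(f_1,\ldots,f_r)\subset A$ with $V(J)=U\setminus\Omega$. Before
proving the theorem we record a form of Deligne's formula that needs no
noetherian hypothesis. The use of tensor powers for this purpose is known (see
\cite{Br2}); we include the short proof.

\begin{lemma}\label{lem.deligne}
For every $A$-module $L$, restriction to $\Omega$ is an isomorphism
$\varinjlim_n\Hom_A(J^{\otimes n},L)\to L(\Omega)$.
\end{lemma}

\begin{proof}
If a map $J^{\otimes n}\to L$ vanishes on $\Omega$, its image is killed by some
$J^m$, so the induced map on $J^{\otimes(n+m)}$ is zero.

Let $s\in L(\Omega)$. For large $n$ we can write $s=l_i/f_i^n$ on $D(f_i)$,
with $f_j^nl_i=f_i^nl_j$ for all $i,j$. Let $G\subset A\oplus L$ be generated
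by the pairs $(f_i^n,l_i)$. If $(0,l)\in G$, then $f_j^nl=0$ for all $j$.
Choose $m$ with $J^m\subset(f_1^n,\ldots,f_r^n)$. For $u,v\in J^m$ pick
$(v,l)\in G$; then $ul$ does not depend on the choice of $l$. The rule
$u\otimes v\mapsto ul$ yields a map $J^{\otimes2m}\to L$ that restricts to $s$.
\end{proof}

By Yoneda's lemma, natural maps $\rho_L:L(\Omega)\to L$ on $A/I$-modules
therefore correspond bijectively to elements
\begin{equation}\label{eq.lambda}
\lambda=(\lambda_n)\in\varprojlim_nJ^{\otimes n}/IJ^{\otimes n}.
\end{equation}
If $s\in L(\Omega)$ is represented by $\varphi:J^{\otimes n}\to L$, then
$\rho_L(s)=\varphi(\lambda_n)$.

\begin{proof}[Proof of Theorem \ref{thm.two}]
In this proof $j:U\to X$ is the inclusion. It is quasi-compact.

($\Rightarrow$) Let $(I,\rho)$ be a non-zero residue on $U$. Let $Y$ be the
scheme-theoretic closure of $\Spec A/I$ in $X$, so that $Y\cap U=\Spec A/I$. If
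$s\in L(\Omega)$, then $J^ns$ lies in the image of $L$ for large $n$. Hence the
values of $\rho$ vanish on $\Omega$. For a $Y$-module $M$, the values of
$$
M(V)\to M(\Omega)\xrightarrow{\ \rho\ }M(U)
$$
thus extend by zero to global sections. Let $W$ be the zero locus in $Y$ of the
resulting map $\theta$. Then $\cO_Y\in\Mod W$, because $\cO_Y(V)$ is a quotient
of $B$. If $\rho_L\ne0$, then $j_*L$ is a $Y$-module with
$(j_*L)(V)=L(\Omega)$, and it is not in $\Mod W$. So $W$ differs from its
associated subscheme, which is $Y$.

($\Leftarrow$) Let $K$ be the radical of a closed subspace, and put
$I=K(\cO_X)(U)$. By symmetry it suffices to show that $K(M)(U)=IM(U)$ for all
$M$.

Let $Q\subset\cO_X$ be a quasi-coherent ideal with $Q|_U=\cO_U$, and put
$I_Q=K(Q)(U)\subset I$. A section $m\in M(U)$ defines a map $Q\to j_*j^*M$. Let
$G_{Q,m}$ be the fiber product of $Q$ and $M$ over $j_*j^*M$. The projection
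$G_{Q,m}\to Q$ identifies $G_{Q,m}|_U$ with $\cO_U$, and the projection to $M$
then sends $1$ to $m$. Moreover $K(G_{Q,m})(U)\subset I_Q$. If some maps
$u_i:M_i\to M$ are jointly epic on $V$, then together with all the maps
$G_{Q,m}\to M$ they are jointly epic on $X$. Hence
\begin{equation}\label{eq.cover}
K(M)(U)\subset\sum_iu_i(K(M_i)(U))+I_QM(U).
\end{equation}

Let $P_n$ be the $X$-module obtained by gluing $J^{\otimes n}$ on $U$ to
$\cO_V$. These form a tower with $P_0=\cO_X$. By Lemma \ref{lem.deligne}, every
section in $M(V)$ extends to a map $P_n\to M$ for large $n$.

\emph{Step 1: $K(M)(U)\subset IM(U)$.}
Let $\overline K_n$ be the image of $K(P_n)(U)$ in
$J^{\otimes n}/IJ^{\otimes n}$. Applying (\ref{eq.cover}) to $P_{n+1}\to P_n$,
with $Q=\cO_X$, shows that $\overline K_{n+1}\to\overline K_n$ is surjective.
Let $\lambda\in\varprojlim\overline K_n$, and let $\rho$ correspond to it as in
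(\ref{eq.lambda}). An element $b\in B$ extends to a map $P_n\to\cO_X$, which
sends $K(P_n)(U)$ into $I$. So $\rho_{A/I}(b)=0$. Thus $\rho$ is a residue, and
$\lambda=0$. It follows that every $\overline K_n$ is zero, that is,
$K(P_n)(U)\subset IJ^{\otimes n}$. Now apply (\ref{eq.cover}) to the family of
all maps $P_n\to M$, $n\ge0$.

\emph{Step 2: $I_Q=I$ for every $Q$.}
Applying (\ref{eq.cover}) to $P_n\to\cO_X$ and using Step 1 gives
$I\subset J^nI+I_Q$ for every $n$. So it is enough to find $n$ with
$J^nI\subset I_Q$.

Let $R\subset\cO(\Omega)$ be the subring generated by the images of $A$ and
$B$. If $f\in J$, then $D(f)\subset\Omega$ and $R_f=\cO(\Omega)_f=A_f$. Since
$Q$ is the unit ideal on $D(f)\subset V$, the set $Q(V)$ generates the unit
ideal of $R_f$. So a power of $f$ lies in $Q(V)R$. Hence the image of $J^n$
lies in $Q(V)R$ for some $n$. Let $Q'\subset j_*\cO_U$ be the sum of the images
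of the maps $Q\to j_*\cO_U$ given by the elements of $A$. Then $Q'(U)=A$ and
$Q'(V)=Q(V)R$, and $K(Q')(U)=I_Q$ by Lemma \ref{lem.radical}(1). For
$a\in J^n$, the map $\cO_X\to j_*\cO_U$ given by $a$ lands in $Q'$. Therefore
$aI\subset I_Q$.

\emph{Step 3: $IM(U)\subset K(M)(U)$.}
Let $m\in M(U)$, put $G=G_{\cO_X,m}$, and let $Q$ be the image of
$G\to\cO_X$. Then $K(G)$ maps onto $K(Q)$, so $K(G)(U)=I_Q=I$. Applying the map
$G\to M$ gives $Im\subset K(M)(U)$.
\end{proof}

\begin{example}
There is an integral scheme with four points that is not standard. Let $A$ be a
valuation ring with prime ideals $0\subsetneq\fp\subsetneq\fm$, and double its
closed point. The overlap is $\Spec A_f$ for any $f\in\fm\setminus\fp$. If
$0\ne u\in\fp$, multiplication by $u$ embeds $A_f/A$ in $A/uA$.
\end{example}

We can now see that the hypothesis on local rings in Corollary
\ref{cor.local}(3) cannot be weakened. For an $A$-module $N$ we write
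$A\ltimes N$ for the ring $A\oplus N$ with $N^2=0$.

\begin{proposition}\label{prop.optimal}
Let $\mathsf C$ be a class of local rings that is closed under localization at
primes, and under $A\mapsto A\ltimes N$ for finitely generated $N$. The
following are equivalent:
\begin{enumerate}
\item every quasi-compact, quasi-separated scheme whose local rings are in
$\mathsf C$ is standard;
\item every ring in $\mathsf C$ satisfies $(\omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(2) $\Rightarrow$ (1) This is Corollary \ref{cor.local}(3).

(1) $\Rightarrow$ (2) Suppose that $A\in\mathsf C$ and
$0\ne\xi\in\omega_J(N)$, with $J$ proper and $J$, $N$ finitely generated. Put
$A'=A\ltimes N$ and $J'=JA'$. Glue two copies of $\Spec A'$ along the
complement of $V(J')$. The result is quasi-compact and quasi-separated, and its
local rings are in $\mathsf C$.

The natural maps $J^{\otimes n}\otimes_AN\to J'^{\otimes n}$, where the target
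is a tensor power over $A'$, give an element
$\lambda\in\varprojlim J'^{\otimes n}$ with $\lambda_0=\xi$, and hence with
$\lambda_1=\xi\in J'$. Reduce it modulo $I=A'\xi$. As $\lambda_0$ becomes zero,
(\ref{eq.lambda}) gives a residue. This residue is not zero, because
$\lambda_1\notin\xi J'$ by Nakayama's lemma. By Theorem \ref{thm.two} the
scheme is not standard, contrary to (1).
\end{proof}

\section{Base change}

Separatedness survives extension of the base ring. This section shows that,
among quasi-compact and quasi-separated schemes over a field, nothing weaker
keeps a scheme standard once the new base has a non-noetherian local ring. The
number of affine charts is now arbitrary. We write $X_R=X\times_k\Spec R$.

\begin{theorem}\label{thm.base}
Let $X$ be a quasi-compact, quasi-separated scheme over a field $k$. Let $R$ be
a $k$-algebra having a non-noetherian local ring. Then $X_R$ is standard if and
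only if $X$ is separated.
\end{theorem}

The hypothesis on $R$ enters through the following lemma.

\begin{lemma}\label{lem.chain}
Let $R$ be a ring having a non-noetherian local ring $R_\fp$. There are
elements $a_1,a_2,\ldots$ of $R$, an $R$-module $E$, a non-zero $e\in E$, and
$R$-linear maps $\varphi_n:R\to E$ such that $\varphi_n(a_n)=e$ and
$\varphi_n(a_m)=0$ for $m<n$.
\end{lemma}

\begin{proof}
Choose $a_n\in R$ with $a_n\notin(a_1,\ldots,a_{n-1})R_\fp$. The annihilator of
the cyclic module $(a_1,\ldots,a_n)/(a_1,\ldots,a_{n-1})$ lies in $\fp$. So
this module maps to $R/\fp$, with $a_n\mapsto1$. Let $E$ be an injective
envelope of $R/\fp$, let $e=1$, and extend the resulting maps
$(a_1,\ldots,a_n)\to E$ to $R$.
\end{proof}

We write $\fa=(a_1,a_2,\ldots)$. Each element of $\fa$ is killed by all but
finitely many $\varphi_n$.

\begin{proof}[Proof of Theorem \ref{thm.base}]
If $X$ is separated, so is $X_R$, and Gabber's theorem applies. Suppose that
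$X$ is not separated. Since it is quasi-separated, the valuative criterion
\cite[Tag 01L0]{SP} provides a valuation ring $\Lambda$ and distinct morphisms
$g_1,g_2:\Spec\Lambda\to X$ that agree at the generic point. Closed subschemes
of standard schemes are standard, so we may replace $X$ by the reduced closure
of the image of that point. Then $X$ is integral, and its function field is a
subfield of the fraction field of $\Lambda$.

\emph{Step 1: a torsion sheaf $\cD$.}
Cover $X$ by finitely many non-empty affine open sets $V_i=\Spec B_i$, with
$g_1$ landing in $V_1$ and $g_2$ in $V_2$. Thus $B_1,B_2\subset\Lambda$. Let
$\cJ$ be the ideal of the reduced subscheme $X\setminus V_1$, and put
$\fb=\cJ(V_2)$. Since $V_1$ is separated, $g_2$ sends the closed point outside
$V_1$. So $\fb$ lies in the maximal ideal of $\Lambda$, and
\begin{equation}\label{eq.one}
1\notin\fb B_1 .
\end{equation}

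There is a non-empty open set $\Omega\subset\bigcap V_i$ that is principal in
every $V_i$. To find it, shrink $\bigcap V_i$ successively to a non-empty
principal open subset of $V_1$, of $V_2$, and so on; from the second step on,
the new set is principal in the previous one. Write
$C=\cO(\Omega)=B_i[f_i^{-1}]$, and let $\cC$ be the direct image of
$\cO_\Omega$ on $X$. Then $\Gamma(X,\cC)=\cC(V_i)=C$, and
$\Gamma(X,\cC\otimes M)=M(\Omega)$ for every $X$-module $M$.

Let $\cD$ be the quotient of $\cC$ by the submodule generated by the global
sections in $\fb$. Thus $\cD(V_i)=C/\fb B_i$. Since $\fb C=\cJ(\Omega)=C$,
every element of $\cD(V_i)$ is killed by a power of $f_i$.

\emph{Step 2: a closed subscheme $Y\subset X_R$ with $\cD\subset\cO_Y$.}
We regard $X_R$-modules as quasi-coherent $\cO_X\otimes_kR$-modules on $X$.
Choose a sequence $i(n)$ that takes each index $i$ infinitely often. Define
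$u_n\in C$ inductively: choose $c_n\ge0$ such that $f_{i(n)}^{c_n}$ kills the
classes of $u_1,\ldots,u_{n-1}$ in $\cD(V_{i(n)})$, and put
$u_n=f_{i(n)}^{-c_n-n}$. With the notation of Lemma \ref{lem.chain}, define a
map of $X_R$-modules
$$
\Phi:\cO_X\otimes_k\fa\to\cD\otimes_kE,\qquad
1\otimes a\mapsto\sum_mu_m\otimes\varphi_m(a).
$$
Over $V_{i(n)}$ it sends $f_{i(n)}^{c_n}\otimes a_n$ to
$f_{i(n)}^{-n}\otimes e$. Indeed, the terms with $m<n$ vanish by the choice of
$c_n$, and those with $m>n$ vanish because $\varphi_m(a_n)=0$. Hence the image
of $\Phi$ contains $\cD\otimes e\cong\cD$.

The kernel of $\Phi$ is a quasi-coherent ideal of $\cO_X\otimes_kR$. Let $Y$ be
the subscheme it cuts out. The image of $\Phi$ is isomorphic to an ideal of
$\cO_Y$, so we obtain an injective $\cO_X$-linear map $\cD\to\cO_Y$. Let
$\delta:\cC\to\cO_Y$ be its composition with $\cC\to\cD$. By (\ref{eq.one}),
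$\delta(1)$ is non-zero over $V_1$.

\emph{Step 3: the closed subspace.}
For a $Y$-module $M$ define
$$
\theta_M:M(V_2)\to M(\Omega)=\Gamma(X,\cC\otimes M)\to\Gamma(X,M),
$$
where the last map is multiplication through $\delta$. The part of $Y$ over
$V_2$ is affine, so $\theta$ has a zero locus $W\subset Y$. The map
$\theta_{\cO_Y}$ is $R$-linear and sends $b\in B_2$ to $\delta(b)$. The module
$(\cJ\cO_Y)(V_2)$ is spanned over $R$ by the image of $\fb$, and
$\delta(\fb)=0$. So $\cJ\cO_Y\in\Mod W$. On the other hand, the ideal of the
subscheme associated to $W$ contains $\theta_{\cO_Y}(1)=\delta(1)$. This
section does not kill $\cJ\cO_Y$, which equals $\cO_Y$ over $V_1$. Hence $W$ is
not a closed subscheme.
\end{proof}

\begin{corollary}
Let $X$ be a scheme of finite type over a field $k$, and let $R$ be a
$k$-algebra. Then $X_R$ is standard if and only if $X$ is separated or every
local ring of $R$ is noetherian.
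\end{corollary}

\begin{proof}
If the local rings of $R$ are noetherian, so are those of $X_R$, and Corollary
\ref{cor.local}(2) applies. Otherwise use Theorem \ref{thm.base}.
\end{proof}

{\bf Remark.} An arbitrary quasi-compact, quasi-separated scheme $X$ is
separated if and only if $X\times\Spec\ZZ[t_1,t_2,\ldots]$ is standard. The
field $k$ was used only in Step 2, and here that step is immediate. The sheaf
$\cD$ is generated by the countably many global sections $f_i^{-n}$, so the
relative spectrum of $\cO_X\ltimes\cD$ is a closed subscheme of
$X\times\Spec\ZZ[t_1,t_2,\ldots]$ and can serve as $Y$.

\medskip

For the simplest non-separated scheme the base ring need not contain a field.

\begin{proposition}\label{prop.line}
The affine line with doubled origin over a ring $R$ is standard if and only if
every local ring of $R$ is noetherian.
\end{proposition}

\begin{proof}
Sufficiency follows from Corollary \ref{cor.local}(2). Suppose that $R$ has a
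non-noetherian local ring. In the notation of Theorem \ref{thm.two} we have
$A=B=R[t]$ and $C/AB=R[t,t^{-1}]/R[t]$. Use Lemma \ref{lem.chain} to define an
$A$-linear map
$$
\Phi:\fa[t]\to E[t,t^{-1}]/E[t],\qquad
a\mapsto\sum_m\varphi_m(a)t^{-m^2}\quad(a\in\fa).
$$
It sends $t^{(n-1)^2}a_n$ to $et^{-(2n-1)}$. Hence the cyclic module
$A/\ker\Phi$ contains a copy of $(Re)[t,t^{-1}]/(Re)[t]$, which is a non-zero
quotient of $C/AB$. By Theorem \ref{thm.two} the scheme is not standard.
\end{proof}

\end{document}
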